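\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Nn}{{\mathcal N}}
\newcommand{\Gnp}{{\mathcal G}(n,p)}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Short Proof for the Localization Game on Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The localization number $\zeta(G)$ is the least number of distance probes per round with which an invisible, moving robber can be located on a graph $G$. We give a short proof of the bounds of Dudek, English, Frieze, MacRury and Pra\l{}at on the localization number of the binomial random graph, using nothing beyond Chernoff's bound. The proof also determines $\zeta(G)$ asymptotically in the whole range of their theorem, including polylogarithmic average degrees.
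\end{abstract}

\maketitle

\section{Introduction}

In pursuit games on graphs, such as Cops and Robbers, a team of searchers tries to find an intruder who travels along the edges. In the \emph{localization game} the intruder cannot be seen. In each round the cops place $k$ sensors on vertices of their choice, the robber moves along at most one edge, and each sensor reports its distance to her. The cops win once the reports received so far determine her current position. The least $k$ for which they can force a win on $G$ is the \emph{localization number} $\zeta(G)$. The game goes back to Seager~\cite{Seager}, and the version with several sensors to~\cite{Bosek,HJK}. If the cops must win in the first round, the corresponding parameter is the metric dimension.

\bigskip

Our setting is the \emph{binomial random graph} $\Gnp$, which has $n$ vertices and contains each possible edge independently with probability $p=p(n)$. We write $d:=pn$. An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $n\to\infty$.

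The metric dimension of $\Gnp$ was studied by Bollob\'as, Mitsche and Pra\l{}at~\cite{BMP} and, for sparser graphs, by D\'iaz, Hartle and Moore~\cite{DHM}. Dudek, Frieze and Pegden~\cite{DFP} estimated the localization number when the diameter is two. The main theorem of Dudek, English, Frieze, MacRury and Pra\l{}at~\cite[Theorem~2.1]{DEFMP} covers larger diameters as well: if $\log n\ll d\ll n$, $d^i\ll n$ and $d^{i+1}/n-2\log n\to\infty$, then a.a.s.
\begin{equation}\label{eq:old}
(\log d-3\log\log n)\frac{n}{d^i}\le\zeta(G)\le(1+o(1))(\log d+2\log\log n)\frac{n}{d^i}.
\end{equation}
The two sides are asymptotically equal when $\log d\gg\log\log n$.

\bigskip

The purpose of this note is to give a simpler proof of~\eqref{eq:old}. Section~\ref{sec:results} states the result and compares the two arguments. Section~\ref{sec:prelim} collects the probabilistic tools and Section~\ref{sec:game} describes the form of the game that we use. The lower bound is proved in Section~\ref{sec:lower} and the upper bound in Section~\ref{sec:upper}.

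\section{Results}\label{sec:results}

The following statement is the combination of Theorems~\ref{thm:lower} and~\ref{thm:upper}.

\begin{theorem}\label{thm:main}
Let $d=pn$ and the positive integer $i=i(n)$ satisfy
\begin{equation}\label{eq:hyp}
\log n\ll d\ll n,\qquad d^i\ll n,\qquad d^{i+1}\ge 2n\log n.
\end{equation}
Then a.a.s.\ $G\in\Gnp$ satisfies
\[
\zeta(G)\ge(\log d-3\log\log n)\frac{n}{d^i}
\qquad\text{and}\qquad
\zeta(G)\sim\frac{n\log d}{d^i}.
\]
In particular, if $d=n^{x+o(1)}$ with $i$ fixed and $\frac1{i+1}<x<\frac1i$, then a.a.s.\ $\zeta(G)\sim xn\log n/d^i$.
\end{theorem}

This implies~\eqref{eq:old}, and it removes the condition $\log d\gg\log\log n$ from the asymptotic formula. We do not consider the window $d^i=\Theta(n)$, for which \cite{DEFMP} has a separate, less precise result.

Two basic ideas are taken from~\cite{DEFMP}: the robber keeps far from the sensors, and the cops find good sensors by counting the pairs that random sensors fail to distinguish. The second idea already appears in~\cite{BMP,DFP}. The simplifications are as follows.

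For the lower bound, \cite{DEFMP} explores the graph around each possible set of sensors and estimates the number of distant vertices conditionally on this exploration. A second lemma shows that the robber can reach these vertices, and a theorem on the diameter of $\Gnp$ identifies their distances. We treat the vertices within distance $i-1$ of the sensors as an \emph{arbitrary} set of bounded size. One adjacency property, proved by an unconditional union bound (Lemma~\ref{lem:escape}), then gives vertices that are both distant and reachable. The diameter theorem is not needed.

For the upper bound, \cite{DEFMP} follows a random strategy through $\log n/\log\log n$ rounds and controls the probability that some round fails. We only ask that the set of possible positions lose one vertex per round. A single averaging step achieves this on any graph (Lemma~\ref{lem:shrink}), and the term $2\log\log n$ disappears.

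One further lemma is needed when $p$ tends to zero very slowly. There the robber cannot keep away from the sensors, and the argument of~\cite{DEFMP} does not apply (see Remark~\ref{rem:dense}). We cover this range with the robber's strategy from~\cite{DFP}, replacing the use of Suen's inequality there by a direct calculation.

\section{Notation and Probabilistic Preliminaries}\label{sec:prelim}

\subsection{Notation and Convention}

Logarithms are natural, $f\ll g$ means $f=o(g)$, and $f\sim g$ means $f=(1+o(1))g$. We assume throughout that~\eqref{eq:hyp} holds and that $n$ is large. All error terms are uniform in the vertices, sets and radii involved. We put
\[
\eps:=\sqrt{(\log n)/d}=o(1).
\]
For a set $A$ of vertices of $G=(V,E)$, the ball $\Nn(A,j)$ consists of the vertices at distance at most $j$ from some vertex of $A$. We abbreviate $\Nn(\{v\},j)$ to $\Nn(v,j)$. Vertices in different components are at distance $\infty$.

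\subsection{Concentration inequality}

We use Chernoff's bound in the following form \cite[Corollary~2.3]{JLR}: if $X$ is binomial and $0<\eta\le1$, then
\begin{equation}\label{eq:chern}
\Prob\big(|X-\E X|\ge\eta\,\E X\big)\le2\exp(-\eta^2\,\E X/3).
\end{equation}

\subsection{Expansion properties}

Part (a) of the next lemma is the standard estimate for breadth-first search; compare~\cite{BMP,DHM}. Part (b) comes from one more step of the same search.

\begin{lemma}\label{lem:balls}
A.a.s.\ $G\in\Gnp$ has the following properties.
\begin{itemize}
\item[(a)] If $|A|\in\{1,2\}$ and $0\le j\le i$, then
$|\Nn(A,j)|=\big(1+O(\eps+d^j/n)\big)|A|d^j$.
\item[(b)] For every vertex $v$, at most one vertex lies outside $\Nn(v,i+1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $A$ and let $a_j$ count the vertices at distance exactly $j$ from $A$. Reveal these layers one at a time. Given layers $0,\dots,j$, each of the remaining vertices joins the next layer independently with probability $1-(1-p)^{a_j}$.

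Suppose that $j<i$ and that $d^\ell/2\le a_\ell\le3d^\ell$ for all $\ell\le j$, as is the case for $j=0$. Then $a_{j+1}$ is binomial with mean
\[
\big(n-O(d^j)\big)\big(1-(1-p)^{a_j}\big)=\big(1+O(d^{j+1}/n)\big)\,d\,a_j\ge d^{j+1}/3.
\]
By~\eqref{eq:chern} with $\eta=6\sqrt{(\log n)/d^{j+1}}$, with probability at least $1-2n^{-4}$ we have
\[
a_{j+1}=\Big(1+O\Big(\sqrt{(\log n)/d^{j+1}}+d^{j+1}/n\Big)\Big)\,d\,a_j.
\]
Both error terms form geometric sequences in $j$. Multiplying the estimates obtained so far therefore gives
\begin{equation}\label{eq:layer}
a_{j+1}=\big(1+O(\eps+d^{j+1}/n)\big)|A|d^{j+1}
\end{equation}
with an absolute implied constant. The error is $o(1)$, so the induction continues. There are at most $n^2$ sets $A$ and $i\le\log n$ steps, so a.a.s.\ \eqref{eq:layer} holds for all $A$ and all $j<i$. Summing over the layers gives (a), as $1/d\le\eps$.

For (b), take $A=\{v\}$ and condition on layers $0,\dots,i$ satisfying~\eqref{eq:layer}. Then $pa_i\ge(2-o(1))\log n$ by~\eqref{eq:hyp}. Hence the probability that two of the remaining vertices both miss the next layer is at most $n^2(1-p)^{2a_i}\le n^{-2+o(1)}$. A union bound over $v$ finishes the proof.
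\end{proof}

\section{The Game with Perfect Information}\label{sec:game}

The \emph{signature} of a vertex with respect to a set $S$ of sensors is the list of its distances to the vertices of $S$. We use the reformulation of the game from~\cite[Section~4]{DEFMP}. A position is a set $T\subseteq V$, which we call the \emph{territory}, and initially $T=V$. A round has three steps.
\begin{itemize}
\item[(1)] The cops choose a set $S$ of at most $k$ vertices.
\item[(2)] The territory is divided into classes of vertices with equal signature, and the robber chooses a class $R$.
\item[(3)] If $|R|=1$, the cops win. Otherwise the new territory is $\Nn(R,1)$.
\end{itemize}
The robber wins if play continues forever. This is the original game as seen by the cops: $R$ is exactly the set of positions consistent with all reports so far, and every sequence of classes is realized by some walk of the robber.

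\section{Lower Bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Under~\eqref{eq:hyp}, a.a.s.\ $\zeta(G)$ is at least $(1-o(1))\,n\log d/d^i$ and at least $(\log d-3\log\log n)\,n/d^i$.
\end{theorem}

Set
\[
L:=\log d-3\log\log d+1\qquad\text{and}\qquad t:=\lfloor L/p\rfloor.
\]
Then $L\le\log d$, $e^{-L}=(\log^3d)/(ed)$ and $t\sim n\log d/d=o(n)$. The robber's strategy rests on the following property. It is a quantitative relative of the existential closure properties used for the cop number, for instance in~\cite{BHW}.

\begin{lemma}\label{lem:escape}
Let $p\le30/\log n$. A.a.s., for all disjoint sets $A,B\subseteq V$ of size $t$, at least $3t$ vertices outside $A\cup B$ have a neighbour in $A$ and no neighbour in $B$.
\end{lemma}

\begin{proof}
Let $q=(1-p)^t$. Then $q=o(1)$, and $q\ge e^{-(p+p^2)t}\ge e^{-L-30}$. For fixed $A$ and $B$, the number of vertices in question is binomial with mean
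\[
(n-2t)(1-q)q=\Omega\big(n\log^3d/d\big)=\Omega(t\log^2d).
\]
By~\eqref{eq:chern}, it is less than $3t$ with probability $\exp(-\Omega(t\log^2d))$. The number of pairs $A,B$ is at most $(en/t)^{2t}\le\exp(2t\log d)$, so the union bound applies.
\end{proof}

For larger $p$ the robber hides in a pair of vertices, as in~\cite{DFP}. The estimate behind this is a standard calculation for the birthday problem with unequal probabilities.

\begin{lemma}\label{lem:twins}
Let $p>30/\log n$. A.a.s., for every vertex $x$ and every set $B\subseteq V\setminus\{x\}$ of size $t$, some two neighbours of $x$ outside $B$ have the same neighbourhood in $B$.
\end{lemma}

\begin{proof}
Let $m=\lceil d/2\rceil$ and $\mu=me^{-pt}\ge(\log^3d)/(2e)$. Since $t\le(\log^2n)/30$, Lemma~\ref{lem:balls}(a) shows that a.a.s.\ every degree is at least $m+t$.

Fix $x$ and $B$, and reveal the edges at $x$. If $x$ has degree at least $m+t$, select $m$ of its neighbours outside $B$. Their neighbourhoods in $B$ are independent, and each equals a given $Y\subseteq B$ with probability $\lambda_Y/m$, where $\lambda_Y=mp^{|Y|}(1-p)^{t-|Y|}$. We have
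\[
\sum_Y\lambda_Y=m,\qquad \max_Y\lambda_Y\le\mu,\qquad
\sum_Y\lambda_Y^2=m^2(1-2p+2p^2)^t\ge\mu^2,
\]
the last because $1-2p+2p^2\ge e^{-2p}$. For $0\le\lambda\le\mu$ we also have
\[
\lambda-\log(1+\lambda)=\int_0^\lambda\frac{u}{1+u}\,du\ge\frac{\lambda^2}{4\mu}.
\]
Let $\mathcal F$ range over the families of $m$ distinct subsets of $B$. As $m!\le em(m/e)^m$, the probability that the $m$ neighbourhoods are all different is
\[
\frac{m!}{m^m}\sum_{\mathcal F}\prod_{Y\in\mathcal F}\lambda_Y
\le em\prod_Y(1+\lambda_Y)e^{-\lambda_Y}\le em\,e^{-\mu/4}.
\]
Here $\mu/4\ge(\log^3n)/25$, because $\log d\sim\log n$ and $8e<25$. The number of pairs $x,B$ is at most $n^{t+1}\le n\exp((\log^3n)/30)$, so the union bound applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By passing to subsequences, we may assume that one of the two lemmas above applies for all $n$. Let $G$ satisfy its conclusion and that of Lemma~\ref{lem:balls}. Put
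\[
b:=\max_v|\Nn(v,i-1)|=(1+O(\eps))\,d^{i-1}.
\]
We show that the robber wins against $k$ sensors whenever $kb\le t$.

Suppose that $p\le30/\log n$. The robber always chooses a class with at least $2t$ vertices. Assume that the territory is $\Nn(R,1)$ with $|R|\ge2t$, which holds initially with $R=V$, and let $S$ be the set of sensors. Since $|\Nn(S,i-1)|\le kb\le t$, there are sets
\[
B\supseteq\Nn(S,i-1)\qquad\text{and}\qquad A\subseteq R\setminus B
\]
of size $t$. The $3t$ vertices given by Lemma~\ref{lem:escape} lie in the territory and are at distance at least $i+1$ from every sensor. By Lemma~\ref{lem:balls}(b), at most $|S|\le t$ of them are at distance more than $i+1$ from some sensor. So the class with signature $(i+1,\dots,i+1)$ has at least $2t$ vertices, as required.

Suppose that $p>30/\log n$. We may assume that $G$ has diameter at most two, since this fails with probability at most $n^2(1-p^2)^{n-2}=o(1)$. In every round the territory contains $\Nn(x,1)$ for some vertex $x$. Given $S$, extend $S\setminus\{x\}$ to a set $B\subseteq V\setminus\{x\}$ of size $t$. The two vertices given by Lemma~\ref{lem:twins} have the same distance to $x$ and to each vertex of $B$. They lie in the same class, and the robber chooses it.

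In both cases $\zeta(G)\,b\ge t+1>L/p$, and so
\[
\zeta(G)\ge(1-O(\eps))\,L\,\frac{n}{d^i}.
\]
The first bound follows since $L\sim\log d$. The second is trivial if $d<\log^3n$. Otherwise $\eps L\le d^{-1/3}\log d=o(1)$, and $(1-O(\eps))L=L-o(1)\ge\log d-3\log\log n$.
\end{proof}

\begin{remark}\label{rem:dense}
A second strategy for the robber is really needed. Take $p=1/\sqrt{\log n}$ and $i=1$, which~\eqref{eq:old} allows, and fix a set of $s=\lfloor(\log d-3\log\log n)/p\rfloor$ sensors. The expected number of vertices at distance more than $1$ from all of them is at most
\[
n(1-p)^s\le ne^{-ps-p^2s/2}=\exp\big(-(1/2+o(1))\sqrt{\log n}\big)=o(1).
\]
Thus \cite[Lemma~5.2]{DEFMP}, which asserts that there are many such vertices, does not hold for this $p$. Theorem~\ref{thm:lower} shows that the lower bound in~\eqref{eq:old} is nevertheless correct.
\end{remark}

\section{Upper Bound}\label{sec:upper}

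\begin{theorem}\label{thm:upper}
Under~\eqref{eq:hyp}, a.a.s.\ $\zeta(G)\le(1+o(1))\,n\log d/d^i$.
\end{theorem}

A vertex \emph{distinguishes} $x$ and $y$ if its distances to them are different. The theorem follows from a bound that holds for all graphs.

\begin{lemma}\label{lem:shrink}
Let $G$ have $n$ vertices and maximum degree $\Delta$. If every two distinct vertices are distinguished by at least $\delta n>0$ vertices, then
\[
\zeta(G)\le k:=\left\lceil\frac{2\log(\Delta+1)+\log2}{\delta}\right\rceil.
\]
\end{lemma}

\begin{proof}
Let $T$ be the territory. If $k$ sensors are chosen uniformly and independently, the expected number of ordered pairs of distinct vertices of $T$ with equal signature is less than
\[
|T|^2e^{-\delta k}\le\frac{|T|^2}{2(\Delta+1)^2}.
\]
The cops play a choice of sensors for which the number of such pairs is at most its expectation. Unless they win at once, the robber's class $R$ has at least two vertices, and so
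\[
\frac{|R|^2}{2}\le|R|(|R|-1)<\frac{|T|^2}{2(\Delta+1)^2}.
\]
Hence $|\Nn(R,1)|\le(\Delta+1)|R|<|T|$. The size of the territory decreases in every round, so the cops win.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $G$ satisfy Lemma~\ref{lem:balls}(a), so that $\Delta\sim d$. Distinct vertices $x$ and $y$ are distinguished by every vertex that lies in exactly one of $\Nn(x,i)$ and $\Nn(y,i)$. The number of such vertices is
\[
2|\Nn(\{x,y\},i)|-|\Nn(x,i)|-|\Nn(y,i)|=(2+o(1))\,d^i.
\]
Lemma~\ref{lem:shrink} with $\delta=(2-o(1))\,d^i/n$ gives the result.
\end{proof}

\end{document}
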